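\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{{\bf x}}
\newcommand{\bg}{\psi_{\rm bg}}
\newcommand{\rms}{\psi_{\rm rms}}
\newcommand{\LL}{{\cal L}}
\begin{document}

\title{Exact Low-Noise Extent of Filler-Induced Composition Waves in
Nonlinear Phase Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A filler particle in a phase-separating blend emits concentric composition
waves, which are eventually lost in the spinodal pattern grown from thermal
noise. Earlier estimates of the size of this target pattern are heuristic.
We determine its low-noise asymptotics rigorously in the nonlinear
Cahn-Hilliard-Cook model at critical composition, for spheres, fibers and
platelets. The free energy may be any member of a class that includes double
wells identical to the quartic up to 1.4 times the coexistence composition.
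For noise strength $\epsilon$ and surface field $h\propto\epsilon^a$, the
radius divided by $\ln(1/\epsilon)$ approaches
$\frac23(q+2)\sqrt{2(q-1)/3}$, with $q=\sqrt{7-12a}$, as the background nears
saturation. At earlier times we also find the shape-dependent correction,
which fixes the radius up to a bounded error. The proof rests on a weighted
energy identity showing that nonlinear spinodal waves cannot outrun the
linear spreading speed. For the unmodified quartic the results are
conditional on an amplitude bound for the noise-free wave.
\end{abstract}
\maketitle

\section{Introduction}

A mixture quenched into its spinodal region amplifies every small
disturbance, so its early morphology is decided by which disturbance becomes
large first. Thermal noise acts everywhere and produces a random pattern. A
selective surface acts locally and produces ordered layers that advance into
the bulk \cite{ball,jones}. Around a filler particle the layers close into
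rings. Such ``target'' patterns were found by Lee, Douglas, and Glotzer (LDG)
\cite{ldg} in simulations of the Cahn-Hilliard-Cook (CHC) model \cite{chc},
and they have been imaged in blend films \cite{karim}. Later simulations have
treated particle arrays and multicomponent mixtures \cite{ghosh}.

The size of the ordered region has been estimated in two ways. Following Ball
and Essery \cite{ball}, LDG assumed that the wave and the background add
linearly until one of them saturates, and evaluated each in a Gaussian
approximation. Plapp and Gouyet \cite{plapp}, working with a lattice model,
multiplied a front velocity by the time between surface and bulk saturation.
Both arguments give a size logarithmic in the noise strength. Neither
controls the inner rings, which are fully nonlinear long before the
background appears and might push the outer rings ahead or cancel them.

The theory of front propagation supplies part of the answer. The spreading
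speed of the linearized Cahn-Hilliard equation, $v^*=1.622\ldots$, is known
exactly \cite{saarloos}, and Scheel \cite{scheel} proved that nonlinear
fronts with this speed exist in one dimension. Existence does not bound the
speed of a wave started by a localized source. Selection theorems are
available for some other classes of fronts \cite{avery}. Collet and Eckmann
\cite{collet} proved that the linear speed is an upper bound for the
Swift-Hohenberg equation, where the cubic term has a favorable sign in an
exponentially weighted norm. With conserved dynamics that sign is lost, and
we know of no corresponding bound.

Here we prove such a bound and use it to locate the edge of the target
pattern in the nonlinear, noisy equation. Section II defines the model, and
Sec.~III states the results. Section IV derives them by treating first the
background, then the filler wave, and then their interaction. Section V
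compares the outcome with earlier estimates, and Sec.~VI discusses its
limits. Two technical estimates are given in appendices.

\section{The Model}

\subsection{CHC Equation}

Let $1\le m\le d\le3$. We write $\bx=(\bx_\perp,\bx_\parallel)\in\mathbb R^d$
with $\bx_\perp\in\mathbb R^m$, and set $r=|\bx_\perp|$. The blend occupies
$D=\{r>R\}$, where $R>0$. In three dimensions $m=1,2,3$ describe a platelet,
a fiber and a sphere. In the reduced units of Ref.~\cite{ldg},
\begin{equation}\label{chc}
 \partial_t\psi=\nabla^2\mu+\epsilon^{1/2}\eta,\qquad
 \mu=-\nabla^2\psi-\psi+N(\psi),\qquad \psi(\bx,0)=0,
\end{equation}
with
\begin{equation}\label{bc}
 \partial_r\mu=0,\qquad \partial_r\psi=h\qquad\text{at } r=R .
\end{equation}
As in the analytic part of Ref.~\cite{ldg}, the quadratic surface coupling is
zero. To treat strong and weak surface fields together we put
\begin{equation}
 \ell=\ln(1/\epsilon),\qquad h=h_0\epsilon^a,\qquad h_0\ne0,\qquad
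 0\le a<\tfrac12 .
\end{equation}

Three solutions will be compared. The full solution is $\psi$. The
{\it filler wave} $u(r,t)$ is the solution with the same $h$ and no noise.
The {\it background} $\bg$ is the solution in all of $\mathbb R^d$, with no
filler and the same realization of the noise.

\subsection{Free Energy}

The bulk free energy $W$ has derivative $W'(s)=-s+N(s)$. We assume that, for
some constant $\Lambda$,
\begin{gather}
 N(0)=N'(0)=0,\qquad 0\le N'\le\Lambda,\qquad
 |N'(s)-N'(s')|\le\Lambda|s-s'|,\label{N1}\\
 0\le N(s)/s\le2 .\label{N2}
\end{gather}
Condition (\ref{N2}) says that $|W'(s)|\le|s|$. One example is the double
well $W=s^2/2-2\ln\cosh s$. The Ginzburg-Landau choice $N=s^3$ satisfies
(\ref{N2}) for $|s|\le\sqrt2$, well beyond the coexisting compositions
$\pm1$. An admissible odd function $N$ is obtained by keeping $N=s^3$ for
$|s|\le1.4$, letting $N'$ fall linearly to $2$ between $1.4$ and $1.42$, and
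taking $N'=2$ thereafter. We return to the unmodified cubic in Sec.~VI.

\subsection{Thermal Noise}

The noise is conserved and has a short-distance cutoff:
\begin{equation}
 \eta=\nabla\cdot[\rho*(1_{\cal Q}\,\boldsymbol\zeta)] .
\end{equation}
Here $\boldsymbol\zeta$ is vector space-time white noise, and $\rho$ is a
smooth, isotropic kernel of compact support with $\hat\rho\ne0$ at the
spinodal wave number $2^{-1/2}$. The noise acts in the sample region
${\cal Q}=\{r>R_2,\ |\bx|<L\}$. The fixed radius $R_2$ is such that $\eta=0$
for $r\le R_1$, for some $R_1>R$. The sample is much larger than the pattern,
but not exponentially so: $L/\ell\to\infty$ and $\ln L=o(\ell)$.

Since $N$ is Lipschitz and the noise is smooth in space, Picard iteration
gives unique global solutions, with $\psi-u$ and $\bg$ square integrable.

\section{Principal Results}

For a spatial decay rate $\lambda\ge0$ define
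\begin{equation}\label{defs}
 \sigma=\tfrac14+2\lambda^2+8\lambda^4,\qquad
 \Sigma=\sigma-\lambda\sigma'=\tfrac14-2\lambda^2-24\lambda^4,\qquad
 k=\sqrt{\tfrac12+3\lambda^2}.
\end{equation}
The ratio $\sigma/\lambda$ is smallest where $\Sigma=0$. This gives the known
linear spreading parameters \cite{saarloos,scheel}
\[
 \lambda^*=\sqrt{(\sqrt7-1)/24},\qquad
 v^*=\sigma(\lambda^*)/\lambda^*=1.622\ldots
\]

The scale of the background is the standard deviation of the linear theory
with homogeneous noise,
\begin{equation}\label{rms}
 \rms^2(t)=\epsilon\int\frac{d^dp}{(2\pi)^d}\,|\hat\rho|^2\,
 \frac{e^{2p^2(1-p^2)t}-1}{2(1-p^2)}\sim {\rm const}\times n^2t^{-1/2},
 \qquad n\equiv\epsilon^{1/2}e^{t/4}.
\end{equation}
It becomes of order one at $t\simeq2\ell$. We define the {\it target radius}
as the largest distance at which inserting the filler changes the composition
by this amount:
\begin{equation}
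 r_T(t)=\sup\{\,r:\ \bx\in D,\ |\psi(\bx,t)-\bg(\bx,t)|\ge\rms(t)\,\}.
\end{equation}
Finally, for $0<\tau\le2$ let
\begin{equation}\label{Z}
 q=\sqrt{1+\frac{12(1-2a)}{\tau}},\qquad
 \lambda_\tau=\sqrt{\frac{q-1}{24}},\qquad
 Z(\tau)=\tau\sigma'(\lambda_\tau)=\frac\tau3(q+2)\sqrt{\frac{2(q-1)}3}.
\end{equation}

We prove five statements under assumptions (\ref{N1}) and (\ref{N2}). The
first is deterministic. The others hold with probability tending to one as
$\epsilon\to0$. In statements 2--4 the time is $t=\tau\ell$, with
$0<\tau<2$ fixed.

\begin{enumerate}
\item {\it The nonlinear wave obeys the linear speed limit.} For each
$\lambda>0$ there is a constant $C$, independent of $h$, such that
\begin{equation}\label{speed}
 |u(r,t)|\le C|h|\,e^{\sigma(\lambda)t-\lambda r}\qquad(r\ge R,\ t\ge0).
\end{equation}
In particular $|u|\le C|h|e^{-\lambda^*(r-v^*t)}$. No bound of this form
holds with a speed below $v^*$.

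\item {\it The pattern is symmetric down to the noise level.} For each
$\delta>0$, $|\psi-u|\le n\epsilon^{-\delta}$ throughout $D$, including the
saturated rings.

\item {\it Wave and background add near the edge and beyond it.} For some
$c>0$, $|\psi-u-\bg|\le n\epsilon^{c}$ wherever $r\ge[Z(\tau)-c]\ell$.

\item {\it The target radius is $r_T=Z(\tau)\ell+o(\ell)$.} More precisely,
\begin{equation}\label{main}
 r_T=Z(\tau)\,\ell-\frac{2m-1}{4\lambda_\tau}\,\ln\ell+O(1).
\end{equation}
Equation (\ref{main}) holds for every $\tau$ if $a>0$. If $a=0$ it holds
except possibly at isolated values of $\tau$, where it remains an upper
bound.

\item {\it The filler's influence stays confined while the background
saturates.} For each $Z_1>Z(2)$ there is $c>0$ such that
$|\psi-\bg|\le\epsilon^c$ for all $r\ge Z_1\ell$ and $t\le(2+c)\ell$.
\end{enumerate}

Statements 4 and 5 identify, to leading order, the extent reached as the
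background saturates:
\begin{equation}\label{final}
 z_0=Z(2)\,\ell=\frac23(q+2)\sqrt{\frac{2(q-1)}3}\;\ln\frac1\epsilon,
 \qquad q=\sqrt{7-12a}.
\end{equation}

\section{Derivation of the Spatial Extent of the Target Patterns}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and
inner product. Norms of $u$ are taken over the cross section in
$\mathbb R^m$. Constants $C$ do not depend on $\epsilon$, $t$ or $\bx$, and
$x_1$ is the coordinate along an arbitrary direction of $\bx_\perp$.

The linear operator $\LL=-\nabla^4-\nabla^2$ has symbol
$\omega=\boldsymbol\xi\cdot\boldsymbol\xi-(\boldsymbol\xi\cdot\boldsymbol\xi)^2$.
For $\boldsymbol\xi={\bf p}+i\lambda{\bf e}_1$ with real
${\bf p}=(p_1,{\bf p}')$,
\begin{equation}\label{symbol}
 {\rm Re}\,\omega=\sigma-(p^2-k^2)^2-4\lambda^2|{\bf p}'|^2 .
\end{equation}
Our source terms have the form $P=\sum_{|j|\le2}\partial^jP_j$, and we measure
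them by $[P]_\lambda=\sum_j\|e^{\lambda x_1}P_j\|$. In dimension at most
three, the $L^2$ norm of $(1+p^2)e^{-t(p^2-k^2)^2}$ is at most
$C(1+t^{-7/8})$. Fourier inversion and the Schwarz inequality therefore give
\begin{equation}\label{smooth}
 |e^{t\LL}P|(\bx)\le C(1+t^{-7/8})\,e^{\sigma t-\lambda x_1}[P]_\lambda .
\end{equation}

To remove the boundary, choose a smooth function $0\le\chi(r)\le1$ that
vanishes in and near the filler and equals one for $r\ge R_1$. Then
$\chi\eta=\eta$. The commutator of $\chi$ with $\LL$ is of third order, so
for functions $g$ and $G$ on $D$,
\begin{equation}\label{layer}
 \chi(\LL g+\nabla^2G)=\LL(\chi g)+\nabla^2(\chi G)+P,\qquad
 [P]_\lambda\le C(\|g\|_{H^1}+\|G\|),
\end{equation}
with all $P_j$ supported in $r\le R_1$. We call such a $P$ a {\it layer
term}. The expression $\nabla^2[\chi N(g)-N(\chi g)]$ is also a layer term.

\subsection{Growth of the Background}

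Let $B(t)=\int_0^t\eta\,ds$. The mean of $\|B(t)\|^2_{H^2}$ is at most
$CtL^d$. By Doob's inequality, with probability at least $1-C/\ell$,
\begin{equation}\label{event}
 \epsilon^{1/2}\sup_{t\le3\ell}\|B(t)\|_{H^2}\le
 \Gamma_\epsilon\equiv\epsilon^{1/2}\ell L^{d/2}=\epsilon^{1/2-o(1)}.
\end{equation}
We work on this event and put $w=\psi-u$. Appendix A shows that, for every
$\beta>1/4$,
\begin{gather}
 \|u\|_{H^1}+\|u\|_\infty\le C|h|e^{\beta t}\qquad(t\ge0),\label{ugrow}\\
 \|w\|_{H^1}+\|w\|_\infty+\|\bg\|_{H^1}+\|\bg\|_\infty\le
 \nu(t)\equiv C\Gamma_\epsilon e^{\beta t}\qquad(t\le3\ell).\label{wgrow}
\end{gather}
Taking $\beta$ close to $1/4$ proves statement 2.

We also check that $\rms$ is the true scale of the nonlinear background for
$\tau<2$. Let $Y$ be the Gaussian field obtained by dropping $N$ from the
equation for $\bg$. Equation (\ref{smooth}) with $\lambda=0$ gives
$|\bg-Y|\le C\nu^2=o(\rms)$. Now take a point at distance at least $c\ell$
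from the complement of ${\cal Q}$. Plancherel's theorem with the weights
$e^{\pm\lambda x_i}$ shows that the variance of $Y$ there differs from
$\rms^2$ by at most
$C\epsilon\exp[2\sigma(\lambda)t-2\lambda c\ell/\sqrt d]$. For small
$\lambda$ this is $o(\rms^2)$. At such points $\bg/\rms$ therefore tends to a
standard Gaussian variable.

\subsection{Speed of the Nonlinear Wave}

Consider first a solution of $\partial_t\theta=\LL\theta+\nabla^2N(\theta)$
in the whole space. Put
\[
 v=e^{\lambda x_1}\theta,\qquad f=e^{\lambda x_1}N(\theta),\qquad
 \Phi(s)=\int_0^sN\ge0 .
\]
Conjugation by $e^{\lambda x_1}$ turns $-\nabla^2$ into $T_s+T_a$, where
$T_s=-\nabla^2-\lambda^2$ is symmetric and $T_a=2\lambda\partial_1$ is
antisymmetric. Hence
\[
 \tfrac12\tfrac{d}{dt}\|v\|^2=-\|T_sv\|^2+\|T_av\|^2+\langle v,T_sv\rangle
 -\langle T_sv,f\rangle+\langle T_av,f\rangle .
\]
Let ${\cal H}=-\nabla^2-k^2=T_s-\frac12-2\lambda^2$, and let $\nabla'$ be the
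gradient transverse to $x_1$. By (\ref{symbol}), the first three terms add up
to $\sigma\|v\|^2-\|{\cal H}v\|^2-4\lambda^2\|\nabla'v\|^2$. The other two
are
\begin{align*}
 -\langle T_sv,f\rangle&=-\langle{\cal H}v,f\rangle
   -(\tfrac12+2\lambda^2)\langle v,f\rangle,\\
 \langle T_av,f\rangle&=2\lambda\int e^{2\lambda x_1}N(\theta)
   (\partial_1\theta+\lambda\theta)
  =2\lambda^2\langle v,f\rangle-4\lambda^2\int e^{2\lambda x_1}\Phi(\theta).
\end{align*}
The terms $2\lambda^2\langle v,f\rangle$ cancel. Completing the square gives
the central identity,
\begin{equation}\label{identity}
 \tfrac12\tfrac{d}{dt}\|v\|^2=\sigma\|v\|^2-\|{\cal H}v+\tfrac12f\|^2
 -\tfrac14\langle f,2v-f\rangle-4\lambda^2\|\nabla'v\|^2
 -4\lambda^2\int e^{2\lambda x_1}\Phi(\theta).
\end{equation}
Under (\ref{N2}), every term after the first is nonpositive. The weighted
norm thus grows no faster than in the linear theory, for every $\lambda$ and
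at any amplitude. The use of exponential weights follows Ref.~\cite{collet}.
Combining a sector condition with the primitive of the nonlinearity is an
idea borrowed from the Popov criterion of control theory.

We need a version with sources. Suppose that $\theta(0)=0$ and, on some time
interval,
\begin{equation}\label{forced}
 \partial_t\theta=\LL\theta+\nabla^2[M(\theta)+V\theta]+P,\qquad
 |V(\bx,t)|\le\bar V(t)\le\Lambda,\qquad [P]_\lambda\le\Gamma e^{\beta t},
\end{equation}
where $M=N$ or $M=0$, and $0\le\beta<\sigma(\lambda)$. We claim that
\begin{equation}\label{forcedbound}
 |\theta(\bx,t)|\le C\,\Gamma
 \exp\Big[\sigma t-\lambda x_1+C_0\int_0^t\bar V\,ds\Big],
\end{equation}
with $C_0$ independent of $\beta$.

The Picard iteration for (\ref{forced}) converges in the unweighted and the
weighted $L^2$ norms simultaneously. Thus $v$ is square integrable, and by
linear parabolic theory it lies in $L^2_tH^2_x$, which justifies the
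calculation above. Let $Q=\|{\cal H}v+f/2\|$, with $f$ now formed from $M$.
Since $|f|\le\Lambda|v|$, we have $\|v\|_{H^2}\le C(Q+\|v\|)$. The new terms
add at most $C(\bar V\|v\|+\Gamma e^{\beta t})(Q+\|v\|)$ to
(\ref{identity}). Absorbing $Q$ by Young's inequality,
\[
 \tfrac12\tfrac{d}{dt}\|v\|^2\le(\sigma+C_0\bar V)\|v\|^2
 +Ce^{-(\sigma-\beta)t}\big(\|v\|^2+\Gamma^2e^{2\sigma t}\big).
\]
Gronwall's inequality gives $\|v\|\le C\Gamma\exp[\sigma t+C_0\int\bar V]$.
Duhamel's formula over the interval $[\max(0,t-1),t]$, together with
(\ref{smooth}), then gives (\ref{forcedbound}).

Now put $U=\chi u$. By (\ref{layer}) and (\ref{ugrow}), in $\mathbb R^m$,
\begin{equation}\label{U}
 \partial_tU=\LL U+S,\qquad S=\nabla^2N(U)+P,\qquad
 [P]_\lambda\le C|h|e^{\beta t},
\end{equation}
where $P$ is a layer term. For $\lambda>0$ we may choose
$1/4<\beta<\sigma(\lambda)$. Equation (\ref{forcedbound}) on the $x_1$ axis
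then proves (\ref{speed}) for $r\ge R_1$, and (\ref{ugrow}) covers
$R\le r\le R_1$.

\subsection{Profile of the Outer Rings}

We next show that
\begin{equation}\label{upper}
 |u|\le C|h|\,t^{-m/2}e^{\sigma t-\lambda r}\qquad(r\ge R_1),
\end{equation}
and that, uniformly for $|r-\sigma't|\le t^{1/4}$,
\begin{equation}\label{rings}
 u=h\,t^{-m/2}e^{\sigma t-\lambda r}
 \Big\{{\rm Re}\big[{\cal A}\,e^{i(kr+\Omega t)}\big]+o(1)\Big\}.
\end{equation}
Here $K=k+i\lambda$ and $\omega(K)=K^2-K^4=\sigma+i\Omega$. There are three
cases:
\begin{enumerate}
\item[(a)] $h$ is fixed, $\lambda>\lambda^*$, and $t\to\infty$;
\item[(b)] $N=0$, $\lambda>0$, and $t\to\infty$;
\item[(c)] $a>0$, $\lambda=\lambda_\tau$, $t=\tau\ell$ with $\tau<2$, and
$\epsilon\to0$.
\end{enumerate}

By (\ref{N1}), $|N(s)|\le C|s|^\alpha$ for $1<\alpha\le2$. Apply
(\ref{speed}) with the decay rate $\lambda_1=\lambda/\alpha+(\alpha-1)^2$.
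Since $\alpha\lambda_1>\lambda$, we obtain
\begin{equation}\label{Nbound}
 \|e^{\lambda r}N(u)\|_{L^1\cap L^2}\le C|h|^\alpha e^{\beta't},\qquad
 \beta'=\alpha\sigma(\lambda_1)
 =\sigma+(\alpha-1)\Sigma+O\big((\alpha-1)^2\big),
\end{equation}
and the same bound for $N(U)$. Note that $\beta'>1/4$.

In case (a) we have $\Sigma<0$, so $\beta'<\sigma$ when $\alpha$ is close to
one. In case (b) the source is a layer term, and we may take any $\beta'$
between $1/4$ and $\sigma$. In both cases
\begin{equation}\label{Sbound}
 [S(s)]_\lambda\le C|h|e^{\beta's},\qquad
 |\hat S(\boldsymbol\xi,s)|\le C|h|(1+p^2)e^{\beta's},\qquad\beta'<\sigma .
\end{equation}
The solution of (\ref{U}) is
\[
 U(r,t)=\int_0^tds\int\frac{d^mp}{(2\pi)^m}\,
 e^{i\xi_1r+\omega(\boldsymbol\xi)(t-s)}\,\hat S(\boldsymbol\xi,s),\qquad
 \boldsymbol\xi={\bf p}+i\lambda{\bf e}_1 .
\]
By (\ref{smooth}), the times $s>t/2$ contribute at most
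$C|h|e^{\sigma t-\lambda r}e^{-(\sigma-\beta')t/2}$. By (\ref{symbol}),
${\rm Re}\,\omega$ attains its maximum only at ${\bf p}=\pm k{\bf e}_1$, and
both maxima are nondegenerate. For $s\le t/2$ the inner integral is therefore
at most $C|h|t^{-m/2}e^{\sigma t-\lambda r}e^{-(\sigma-\beta')s}$. This
proves (\ref{upper}) and allows us to pass to the limit under the $s$
integral.

The identity $1-2K^2=-4i\lambda\bar K$ gives
$\omega'(K)=-8i\lambda|K|^2=-i\sigma'$. The two maxima are thus saddle points
of the exponent when $r=\sigma't$. Rescale ${\bf p}\mp k{\bf e}_1$ by
$t^{-1/2}$ and apply dominated convergence. A shift of $r$ by at most
$t^{1/4}$ does not affect the limiting Gaussian integrals, and the two
saddles give complex conjugate contributions. The result is (\ref{rings}),
with
\begin{equation}\label{amp}
 {\cal A}=\frac{2(4\pi)^{-m/2}F(K)}{(6K^2-1)^{1/2}(2K^2-1)^{(m-1)/2}},\qquad
 hF(K)=\int_0^\infty e^{-\omega s}\hat S(K{\bf e}_1,s)\,ds
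 =\lim_{t\to\infty}e^{-\omega t}\hat U(K{\bf e}_1,t).
\end{equation}

The whole effect of the nonlinear core is contained in $F$, and we must rule
out a cancellation. Appendix B shows that $F\ne0$ for all $\lambda$ in case
(b), and for all large $\lambda$ in case (a). The inequalities
$\beta'<\sigma$ and $\lambda<\alpha\lambda_1$ are strict, so in case (a) the
integral in (\ref{amp}) converges uniformly in a complex neighborhood of $K$.
Hence $F$ is a real-analytic function of $\lambda\in(\lambda^*,\infty)$. It
is not identically zero, so its zeros are isolated.

We can now complete statement 1. Along $r=\sigma'(\lambda)t+O(1)$ the crests
have height of order $t^{-m/2}e^{\Sigma t}$ whenever $F\ne0$. As
$\lambda\downarrow\lambda^*$, $\sigma'\to v^*$ and $\Sigma\to0$. This
excludes an exponential bound moving with any speed below $v^*$.

For case (c) we use the relation that motivates definition (\ref{Z}). At
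$\lambda=\lambda_\tau$ and $t=\tau\ell$ we have
$2\lambda^2+24\lambda^4=(1-2a)/(2\tau)$, and so
\begin{equation}\label{balance}
 |h|e^{\Sigma t}=|h_0|\,n,\qquad
 |h|e^{\sigma t-\lambda r}=|h_0|\,n\,e^{-\lambda(r-Z\ell)},\qquad
 n=\epsilon^{(2-\tau)/4}.
\end{equation}
Let $g$ be the difference between $u$ and the solution with $N=0$, and let
$A$ be the operator $-\nabla^2$ with the Neumann condition. Then
$\partial_tg=(A-A^2)g-AN(u)$. The spectral theorem gives
$\|A^je^{t(A-A^2)}\|\le C(1+t^{-j/2})e^{t/4}$ for $j=1$ and $j=3/2$. With
(\ref{Nbound}), this implies $\|g\|_{H^1}\le C|h|^\alpha e^{\beta't}$. By
(\ref{layer}), $\chi g$ solves the linear equation in $\mathbb R^m$ with a
source whose weighted norm has the same bound. Thus (\ref{smooth}) yields,
for $r\ge R_1$,
\[
 |g|\le C|h|e^{\sigma t-\lambda r}\times
 t\,\max\Big\{|h|^{\alpha-1},\
 (|h|e^{\Sigma t})^{\alpha-1}e^{C(\alpha-1)^2t}\Big\}.
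\]
The constant in the last exponent is independent of $\alpha$. By
(\ref{balance}), the maximum is bounded by a positive power of $\epsilon$
once $\alpha$ is close to one. Case (c) therefore follows from case (b), with
the same nonzero ${\cal A}$.

\subsection{Superposition of Wave and Background}

Put $\theta=\chi w-\bg$, which equals $\psi-u-\bg$ for $r\ge R_1$. The noise
cancels from its equation, and (\ref{layer}) gives
\[
 \partial_t\theta=\LL\theta+\nabla^2(V\theta)+\nabla^2(\chi E)+P .
\]
Here $P$ is a layer term of size $C\nu$, and
\[
 V=\int_0^1N'(\bg+s\theta)\,ds,\qquad
 E=N(u+w)-N(u)-N(w)=\int_0^w[N'(u+s)-N'(s)]\,ds .
\]
By (\ref{N1}) and (\ref{wgrow}) we may take $\bar V=\Lambda\min(1,\nu)$. Its
time integral is at most $4\Lambda[1+\ln\max(1,\nu(t))]$. Also,
$|E|\le\Lambda\min(1,|u|)|w|\le\Lambda|u|^\gamma|w|$ for any $0<\gamma\le1$.
Equation (\ref{speed}) then gives, at times $s\le t$,
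\[
 [\nabla^2(\chi E)+P]_{\gamma\lambda}\le
 C\Gamma_\epsilon e^{\beta s}\max\big(1,|h|e^{\sigma(\lambda)t}\big)^\gamma .
\]
Apply (\ref{forcedbound}) with $M=0$, decay rate $\gamma\lambda$, and
$1/4<\beta<\sigma(\gamma\lambda)$. Since the direction of $x_1$ is arbitrary,
\begin{equation}\label{super}
 |\theta(\bx,t)|\le C\,\Gamma_\epsilon\,e^{\sigma(\gamma\lambda)t}\,
 \max(1,\nu(t))^{C_1}
 \Big[\max\big(1,|h|e^{\sigma(\lambda)t}\big)e^{-\lambda r}\Big]^\gamma ,
\end{equation}
with $C_1$ independent of $\beta$. The weight costs a growth rate
$\sigma(\gamma\lambda)-1/4=O(\gamma^2)$, whereas the gain from the last
factor is of first order in $\gamma$.

Let $\tau<2$ and $\lambda=\lambda_\tau$. By (\ref{balance}), the square
bracket is at most $\epsilon^{c_1}$ for $r\ge(Z-c)\ell$, if $c$ and $c_1$ are
small and positive. Moreover $\nu(t)\to0$ for $\beta$ near $1/4$. Hence
$|\theta|\le n\,\epsilon^{c_1\gamma-O(\gamma^2)-o(1)}$, and a small $\gamma$
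proves statement 3.

Next let $\lambda=\lambda_2$, $t=2\ell$ and $r\ge Z_1\ell$. By
(\ref{balance}), both the square bracket and the right side of (\ref{speed})
are at most $C\epsilon^{c_1}$, where $c_1=\lambda[Z_1-Z(2)]$. So
\[
 |\theta|\le\epsilon^{\,c_1\gamma-O(\gamma^2)-2C_1(\beta-1/4)-o(1)} .
\]
The exponent is positive if we first take $\gamma$ small and then take
$\beta$ near $1/4$. By continuity, the exponents for $\theta$ and $u$ remain
positive at $t=(2+c)\ell$ for small $c$. Both bounds increase with $t$, so
they also cover all earlier times. This proves statement 5.

\subsection{Position of the Edge}

Let $\lambda=\lambda_\tau$ and $r_1=Z\ell-(2m-1)(\ln\ell)/(4\lambda)$. By
(\ref{rms}) and (\ref{balance}),
\[
 \frac{|h|\,t^{-m/2}e^{\sigma t-\lambda r}}{\rms(t)}
 =[C_2+o(1)]\,e^{-\lambda(r-r_1)},\qquad C_2>0 .
\]
By statement 3, $\psi-\bg=u+o(\rms)$ for $r\ge(Z-c)\ell$. Equations
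(\ref{upper}) and (\ref{rings}) apply through case (c) if $a>0$. If $a=0$
they apply through case (a), because $\lambda_\tau>\lambda^*$ for $\tau<2$.

Equation (\ref{upper}) now gives $r_T\le r_1+C$. If ${\cal A}\ne0$, then for
large fixed $C$, (\ref{rings}) provides a crest with $|u|\ge2\rms$ in the
interval $[r_1-C-\pi/k,\ r_1-C]$. This proves (\ref{main}).

It remains to treat the isolated values of $\tau$ at which $a=0$ and
${\cal A}=0$. Choose $\lambda'$ slightly below $\lambda_\tau$ with $F\ne0$.
Since $\Sigma(\lambda')>\Sigma(\lambda_\tau)$, the crests at
$r=\sigma'(\lambda')t+O(1)$ are much higher than $n$. Letting
$\lambda'\uparrow\lambda_\tau$ gives $r_T\ge Z\ell-o(\ell)$, which completes
statement 4.

\section{Comparison with Earlier Estimates}

At critical composition the LDG estimate is $z_0\approx2t_0+2\ln|h|$ with
$t_0\approx2\ell$, apart from terms of order $\ln\ell$. It corresponds to a
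front speed of $2$, which (\ref{speed}) excludes. If the reasoning of
Ref.~\cite{plapp} is carried over to the present model, the front starts at
$t\approx4a\ell$ and moves with speed $v^*$ until $t\approx2\ell$.
Table~\ref{table} compares the resulting coefficients of $\ell$.

\begin{table}[h]
\caption{Leading coefficient of $\ln(1/\epsilon)$ in the extent of the target
pattern, for $h\propto\epsilon^a$.}\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $a=0$ & $a=1/4$ & $a=1/3$ & $a\to1/2$\\ \hline
LDG estimate, $4-2a$ & 4 & 3.5 & 3.333 & 3\\
Constant front speed, $(2-4a)v^*$ & 3.244 & 1.622 & 1.081 & 0\\
Equation (\ref{final}) & 3.244 & 2.177 & 1.738 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

The LDG coefficient is too large by 23\% at fixed $h$, and it does not vanish
when the surface field falls to the noise level. LDG reported that their
estimate typically exceeded the simulated pattern by one oscillation. This
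agrees in sign with our result, although an asymptotic formula need not be
accurate at the noise strengths they used.

The constant-speed argument gives the correct leading term at fixed $h$,
where it is now proved. For every $0<a<1/2$ it is too small. Indeed,
$Z(2)=\min_\lambda(2\sigma-a)/\lambda$, and $2\sigma-a>(2-4a)\sigma$ because
$\sigma>1/4$. Physically, a weak wave has already spread a distance of order
$\ell$ by the time it saturates at the surface.

Particle shape first enters at order $\ln\ell$. By (\ref{main}), going from a
platelet to a fiber, or from a fiber to a sphere, reduces the radius by
$(\ln\ell)/(2\lambda_\tau)$. The particle size and the form of $N$ affect
only the bounded term. By (\ref{rings}), the outermost rings have wave number
$\sqrt{(q+3)/8}$, which always exceeds the spinodal value $0.707$. For $a=0$
and $\tau\to2$ it tends to the known leading-edge value $0.840$
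\cite{saarloos,scheel}.

\section{Discussion}

We have determined the extent of a filler-induced target pattern without
linearizing the dynamics. The saturated inner rings can change the amplitude
and phase of the outer ones, through the function $F$, but they cannot speed
them up or extinguish them. The superposition assumed in
Refs.~\cite{ball,ldg} holds at the edge of the pattern with a relative error
bounded by a power of $\epsilon$. Identity (\ref{identity}) does not involve
the filler. Together with (\ref{smooth}), it shows that any compactly
supported, square-integrable disturbance of the uniform state spreads no
faster than $v^*$.

The unmodified cubic $N=\psi^3$ violates our assumptions at large amplitude,
and for it the result is conditional. Suppose that its noise-free radial
solution $u$ is bounded, uniformly in $t$ and in the values of $h$
considered, and that $|u|\le\sqrt2$ for $r\ge R_0$, for some $R_0<R_1$. Then
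statements 1--4 hold. To see this, modify the cubic for $|s|>\sup|u|+1$ so
that (\ref{N1}) is satisfied, and take $\chi=0$ for $r\le R_0$. Condition
(\ref{N2}) was used only at the values taken by $\chi u$, where it is valid.
By (\ref{wgrow}), neither $\psi$ nor $\bg$ reaches the modified range when
$\tau<2$. We have not proved this amplitude bound.

Other questions remain open. Our estimates show that the interior of the
pattern is symmetric, but they do not give the number or height of the
saturated rings. They also do not describe the breakup of the rings during
coarsening. Off-critical blends have a quadratic term in $N$ that violates
(\ref{N1}) and (\ref{N2}) at arbitrarily small amplitude, so they require a
different argument.

\appendix

\section{Growth Without a Spatial Weight}

We use the standard $H^{-1}$ energy method for conserved dynamics. Let $A$ be
$-\nabla^2$ on $\mathbb R^d$, or on $D$ or its cross section with the Neumann
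condition. Suppose that
\begin{equation}\label{abstract}
 \partial_ty=-A(Ay-y+G+J),\qquad yG\ge0,\qquad|G|\le\Lambda|y|,\qquad
 \|J\|\le\Gamma,
\end{equation}
and that $\|y(0)\|_{H^1}+\|A^{-1/2}y(0)\|\le\Gamma$. Put
$p_\pm=\|A^{\pm1/2}y\|$. The norm $p_-$ is finite because $y(t)-y(0)$ lies in
the range of $A$, and $\|y\|^2\le p_-p_+$. For any $\delta>0$,
\[
 \tfrac12\tfrac{d}{dt}p_-^2\le-p_+^2+\|y\|^2+\Gamma\|y\|
 \le-p_+^2+(1+\delta)p_-p_++\frac{\Gamma^2}{4\delta}
 \le\frac{(1+\delta)^2}4p_-^2+\frac{\Gamma^2}{4\delta}.
\]
Hence $p_-\le C\Gamma e^{\beta t}$ for any $\beta>1/4$. Next, the
interpolation inequality $\|y\|^3\le\|Ay\|\,p_-^2$ and Young's inequality
give
\[
 \tfrac12\tfrac{d}{dt}\|y\|^2\le-\|Ay\|^2
 +\|Ay\|\big[(1+\Lambda)\|y\|+\Gamma\big]\le C(p_-^2+\Gamma^2),
\]
so $\|y\|\le C\Gamma e^{\beta t}$. Finally, apply Duhamel's formula on
$[\max(0,t-1),t]$, with $\|A^{1+s}e^{-tA^2}\|\le Ct^{-(1+s)/2}$. The choice
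$s=1/2$ gives $\|y\|_{H^1}\le C\Gamma e^{\beta t}$. If $y(0)=0$, the choice
$s=7/8$ gives the same bound in $H^{7/4}$, which embeds in $L^\infty$ for
$d\le3$.

To obtain (\ref{ugrow}), choose a smooth radial function $b$ with bounded
support, zero integral and $b'(R)=1$. It is the divergence of a radial field
that has bounded support and vanishes at $R$, so $\|A^{-1/2}b\|<\infty$. Then
$y=u-hb$ satisfies (\ref{abstract}) with $\Gamma=C|h|$ and
\[
 G=N(y),\qquad J=-h(\nabla^2b+b)+N(y+hb)-N(y).
\]
For radial functions on $r\ge R$, the $H^1$ norm controls the supremum.

To obtain (\ref{wgrow}), take $y=w-\epsilon^{1/2}B$. It satisfies
(\ref{abstract}) with $y(0)=0$, $\Gamma=C\Gamma_\epsilon$ and
\[
 G=N(u+y)-N(u),\qquad J=\epsilon^{1/2}(AB-B)+N(\psi)-N(u+y).
\]
The same argument in $\mathbb R^d$, with $u=0$, applies to $\bg$.

\section{Nonvanishing of the Ring Amplitude}

Let $\varphi(r)$ be the radial solution of $-\nabla^2\varphi=K^2\varphi$ with
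$\varphi(R)=1$ and $\varphi'(R)=0$. Define
\[
 \tilde u=\int_R^\infty u\,\varphi\,r^{m-1}dr,\qquad
 \tilde N=\int_R^\infty N(u)\,\varphi\,r^{m-1}dr .
\]
By (\ref{speed}), $u$ decays faster than any exponential, so $\varphi$ is an
admissible test function. Green's formula and (\ref{bc}) give
$\partial_t\tilde u=\omega\tilde u-K^2(R^{m-1}h+\tilde N)$.

The function $\varphi$ is a linear combination of two independent radial
solutions. One is the angular integral of $e^{-iKx_1}$, and the other is the
exponentially decaying Hankel solution. By (\ref{ugrow}), the decaying
solution contributes only $O(e^{\beta t})$ to $\tilde u$, and so does the
difference $u-U$. Taking $\beta<\sigma$ and comparing with (\ref{amp}), we
find
\begin{equation}\label{F}
 c(K)\,hF(K)=\lim_{t\to\infty}e^{-\omega t}\tilde u
 =-K^2\left[\frac{R^{m-1}h}{\omega}
 +\int_0^\infty e^{-\omega s}\tilde N\,ds\right]
\end{equation}
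for some finite $c(K)$. If $N=0$, the right side is nonzero for every
$\lambda>0$, and hence so is $F$.

For general $N$ and fixed $h$, we show that the integral in (\ref{F}) is
negligible at large $\lambda$. In the rest of this appendix, constants are
independent of $\lambda$. Let $z=r-R$. The function
$\Psi=r^{(m-1)/2}\varphi$ solves $\Psi''+K^2\Psi=(m-1)(m-3)\Psi/(4r^2)$.
Since $r^{-2}$ is integrable, variation of constants and Gronwall's
inequality give $|\varphi|\le Ce^{\lambda z}$. Therefore
\begin{equation}\label{Ntilde}
 |\tilde N|\le C\|e^{\kappa z}u\|^2,\qquad\kappa=\lambda/2 .
\end{equation}

Put $\Theta=(1+\kappa^2z^2)^{1/2}\ge\kappa z$. Then $\Theta'(R)=0$,
$|\nabla\Theta|\le\kappa$, and $|\nabla^2\Theta|\le2\kappa^2$ for large
$\kappa$. With $b$ as in Appendix A, let
$b_\kappa(r)=\kappa^{-1}b(R+\kappa z)$. This function satisfies
\[
 b_\kappa'(R)=1,\qquad\|e^\Theta b_\kappa\|^2\le C\kappa^{-3},\qquad
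 \|e^\Theta\nabla^2b_\kappa\|^2\le C\kappa .
\]
The functions $y=u-hb_\kappa$, $v=e^\Theta y$ and $e^{2\Theta}y$ all obey the
Neumann condition. Testing the equation of motion with $e^{2\Theta}y$ gives
\begin{equation}\label{short}
 \tfrac12\tfrac{d}{dt}\|v\|^2=-\|X_s\|^2+\|X_a\|^2
 +\langle\Xi,X_s+X_a\rangle,
\end{equation}
where
\[
 X_s=\nabla^2v+|\nabla\Theta|^2v,\qquad
 X_a=2\nabla\Theta\cdot\nabla v+(\nabla^2\Theta)v,\qquad
 \Xi=e^\Theta[N(u)-u-h\nabla^2b_\kappa].
\]
To ensure that all terms are finite, one first levels $\Theta$ off at a large
radius, keeping the same derivative bounds, and removes this cutoff at the
end.

Integration by parts gives $\|\nabla v\|^2\le\|X_s\|\|v\|+\kappa^2\|v\|^2$,
and so
\[
 \|X_a\|^2\le8\kappa^2\|X_s\|\|v\|+16\kappa^4\|v\|^2
 \le\tfrac12\|X_s\|^2+48\kappa^4\|v\|^2 .
\]
Since $\|\Xi\|\le C(\kappa^{1/2}+\|v\|)$, the last term of (\ref{short}) is
at most $\frac12\|X_s\|^2+(\kappa^4+C)\|v\|^2+C\kappa$. For large $\kappa$ we
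conclude that
\[
 \tfrac{d}{dt}\|v\|^2\le100\kappa^4\|v\|^2+C\kappa,\qquad
 \|v(0)\|^2\le C\kappa^{-3}.
\]
Thus $\|v\|^2\le C\kappa^{-3}e^{100\kappa^4t}$, and (\ref{Ntilde}) gives
$|\tilde N|\le C\lambda^{-3}e^{25\lambda^4t/4}$. Because
${\rm Re}\,\omega=\sigma>8\lambda^4$, the integral in (\ref{F}) is
$O(\lambda^{-7})$. The first term in the bracket has modulus asymptotic to
$R^{m-1}|h|/(16\lambda^4)$. Hence $F\ne0$ for all sufficiently large
$\lambda$.

\end{document}
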